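# A short construction of multichordal CLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Miller and Yuan proved that multichordal CLE$_\kappa$ exists, is unique, conformally invariant and Markov, and has positive, continuous link probabilities. We give a short proof for all $\kappa\in(8/3,8)$, using only facts about one and two SLE curves. The law is written down explicitly, which also gives the conjectured formula for the link probabilities. The main new step is an elementary supermartingale showing that multiple SLE partition functions are finite and continuous for $\kappa\in(6,8)$.

## 1. The theorem

Throughout,
$$\kappa\in(8/3,8),\qquad h=\frac{6-\kappa}{2\kappa},\qquad \theta=-2\cos(4\pi/\kappa)>0 .$$
We first recall the definitions of [AMY].

**Configurations.** Let $D\subsetneq\mathbb C$ be simply connected, with distinct prime ends $x_1,\dots,x_{2N}$ in counterclockwise order. Curves are taken modulo reparametrization in the prime-end closure of $D$, so we may take $D$ to be the disc $\mathbb D$ or the half-plane $\mathbb H$. As usual (cf. [Z24, §2.3]), a marked point is *on* an open set $U\subset D$ if $U$ agrees with $D$ near that point.

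A *link* is a pair of indices, and a *pattern* is a non-crossing partition of the indices into links. A *configuration* consists of a pattern $\alpha$ and curves $(\gamma_e)_{e\in\alpha}$ with the following property. For each $e$, both points of $e$ are on one component $D_e$ of $D\setminus\bigcup_{f\ne e}\gamma_f$, and $\gamma_e$ joins them in $\overline{D_e}$.

A *multiple SLE* with pattern $\alpha$ is a law on such configurations under which each $\gamma_e$, given the other curves, is an SLE$_\kappa$ in $D_e$.

**Exterior patterns.** Let $\beta$ be a pattern drawn outside $D$, and let $\ell(\alpha,\beta)$ be the number of loops formed by $\alpha$ and $\beta$. Suppose $\alpha=\alpha'\sqcup\alpha''$. Following $\beta$ and $\alpha''$ alternately gives some number $\ell_0$ of closed loops, and an *induced* pairing $\beta'$ of the indices of $\alpha'$. Both depend only on $\beta$ and $\alpha''$, and
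$$\ell(\alpha,\beta)=\ell_0+\ell(\alpha',\beta').\tag{1}$$

**The bichordal law.** For $N=2$, map the marked domain to $(\mathbb H;0,1-r,1,\infty)$ and put
$$Y(r)=r^{2/\kappa}(1-r)^{1-6/\kappa}\,{}_2F_1(4/\kappa,1-4/\kappa;8/\kappa;r),$$
$$Y_{\{1,2\}\{3,4\}}=Y(r),\qquad Y_{\{1,4\}\{2,3\}}=Y(1-r).$$
Under the *bichordal law* with exterior pattern $\beta$, the pattern $\alpha\neq\beta$ has probability $Y_\alpha/(Y_\alpha+\theta Y_\beta)$. Given the pattern, the two curves form a multiple SLE.

**Resampling.** For a set $J$ of four indices, let $E_J$ be the event that $J$ is a union of two links whose four points are on one component of the complement of the other curves. On $E_J$, the kernel $R_J$ resamples these two curves from the bichordal law in that component, with the induced exterior pattern. Off $E_J$ it does nothing.

A *multichordal CLE$_\kappa$* is a random configuration whose law is invariant under every $R_J$, together with conditionally independent nested CLE$_\kappa$'s in the complementary components.

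**Theorem 1.** *Let $N\ge2$ and let $\beta$ be an exterior pattern.*

1. *There is exactly one multichordal CLE$_\kappa$ law $\mathbf P^D_\beta$ in $(D;x;\beta)$.*
2. *These laws are conformally invariant.*
3. *Let $\eta$ be the curve starting at $x_i$, and let $\tau$ be a stopping time for $\eta$. Let $D_\tau$ be the component of $D\setminus\eta[0,\tau]$ in which $\eta$ continues, marked by $\eta(\tau)$ and by the points $x_j$, $j\neq i$, on it. Given $\eta|_{[0,\tau]}$ and all curves and loops outside $D_\tau$, the remainder has law $\mathbf P^{D_\tau}_{\beta_\tau}$, where $\beta_\tau$ is the induced exterior pattern.*
4. *The probability of each pattern $\alpha$ is positive and continuous in $x$. With $Z_\alpha$ as in Section 3, it equals*
$$\frac{\theta^{\ell(\alpha,\beta)}Z_\alpha(D)}{\sum_{\tilde\alpha}\theta^{\ell(\tilde\alpha,\beta)}Z_{\tilde\alpha}(D)}.\tag{2}$$
*Given $\alpha$, the curves form the unique multiple SLE with pattern $\alpha$. This law is also conformally invariant and Markov.*

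In part 3 the parametrization does not anticipate the future, so $\tau$ is a stopping rule on curves. If $\eta$ has already ended at time $\tau$, there is no tip, and the corresponding statement for each component is Lemma 4.

### Previous work

Apart from (2), Theorem 1 is the main theorem of [AMY], Theorem 1.6 there, together with its companion Theorem 1.3. That proof explores a CLE to obtain the law for some random positions of the marked points. This requires commutation properties of CLE explorations, in separate forms for $\kappa\le4$ and $\kappa>4$. The points are then steered to prescribed positions by an infinite sequence of stopping times, with a further induction to make the steps uniform.

The link probabilities were computed for $N=2$ by Miller and Werner [MW]. For general $N$, formula (2) was conjectured in [AMY] and [FLPW], following lattice predictions in [FSKZ, FPW]. I know of no earlier proof.

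For a fixed pattern, multiple SLE was constructed for $\kappa\le4$ in [KL, PW] and for $\kappa\le6$ in [Wu, Z24]. Uniqueness is proved in [BPW, Z24]. For $\kappa\in(6,8)$, Zhan [Z24] constructed a $\sigma$-finite measure and left its finiteness open. Finiteness was then proved by conformal welding of Liouville quantum gravity surfaces [AHSY] and by Coulomb gas integrals [FLPW]. Series formulas for $N=3$ are given in [Z26].

### What is new

We weight the fixed-pattern measures by $\theta^{\ell(\alpha,\beta)}$ and verify the definition directly. The difficulty in this route is finiteness and continuity for $\kappa>6$. We prove both by one Itô computation, which also gives an explicit bound (Section 4). The proof uses no CLE exploration, welding or Coulomb gas integral, and no earlier result about three or more curves.

The cascade in Section 3 is due to [KL, Wu, Z24]. Our uniqueness proof follows the known strategy of showing that two invariant laws cannot be singular [MSW, Z24, AMY], organized here as an induction on $N$.

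The result of [AMY] on partially explored CLE (Theorem 1.12 there) is a separate statement, which we neither use nor reprove. Combined with it, (2) gives the hook-up probabilities of a partially explored CLE.

## 2. Inputs

We consider open sets $U$ obtained from $\mathbb D$ by removing finitely many curves that start on $\partial\mathbb D$, and call their components *cut domains*. These are simply connected and, by Torhorst's theorem, have locally connected boundary. Hence their Riemann maps extend continuously to $\overline{\mathbb D}$, and all their boundary points are accessible.

Suppose both points of $e=\{a,b\}$ are on one component of $U$, and $\varphi$ maps that component conformally onto $\mathbb D$. Let $\mu_e^U$ be the law of SLE$_\kappa$ joining the two points in it, and set
$$P_e(U)=\frac{|\varphi'(x_a)\varphi'(x_b)|}{|\varphi(x_a)-\varphi(x_b)|^2},\qquad Q_e^U=P_e(U)^h\,\mu_e^U .$$
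If the two points are on different components, we say that $U$ *splits* $e$ and set $Q_e^U=0$. The boundary Poisson kernel $P_e$ is conformally covariant and increasing in $U$. At $\infty\in\partial\mathbb H$ we use the coordinate $-1/z$, so $P_e(\mathbb H)=1$ when one point of $e$ is $\infty$.

Write $g_t$ for the Loewner maps in $\mathbb H$ and $W_t$ for the driving function. We use four published facts.

**(S1) Basic properties** [RS, Z08, MS]. SLE$_\kappa$ is a continuous curve. It is conformally invariant, reversible and has the domain Markov property. It almost surely misses any given boundary point other than its endpoints. For $\kappa>4$, SLE$_\kappa$ from $0$ to $\infty$ swallows each $y>0$ at the almost surely finite time when it first hits $[y,\infty)$, and symmetrically for $y<0$.

**(S2) Change of target** [SW]. Let $\mu_{0,y}$ be the law of SLE$_\kappa$ in $\mathbb H$ from $0$ to $y$. Let $y\in\mathbb R\setminus\{0\}$, and let $\tau$ be a stopping time. On the event that $\eta[0,\tau]$ has neither hit nor separated $y$ and $\infty$,
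$$|y|^{-2h}\,\mu_{0,y}(d\eta|_{[0,\tau]})=\Big(\frac{g_\tau'(y)}{(g_\tau(y)-W_\tau)^2}\Big)^{h}\mu_{0,\infty}(d\eta|_{[0,\tau]}).$$

**(S3) Tubes** ([Z24, Proposition 2.1]; [LSW, §5], [BPW, Lemmas 2.2–2.3]). Let $T\subset\mathbb D$ be a Jordan domain that agrees with $\mathbb D$ near both points of $e$.

- (a) With positive probability, SLE$_\kappa$ joining these points in $\mathbb D$ stays in $\overline T$.
- (b) Suppose also that $T$ agrees with $\mathbb D$ near a boundary arc joining the two points. Let $G\subset\mathbb D$ be simply connected with $\operatorname{dist}(T,\mathbb D\setminus G)>0$. Then $\mu_e^G$ and $\mu_e^{\mathbb D}$, restricted to curves in $\overline T$, are mutually absolutely continuous.

**(S4) Two curves** ([Wu]; see [Z24, Lemma 3.4]). For a pattern $\alpha=\{e,f\}$ in a simply connected domain $D$,
$$Q_e^D(d\gamma_e)\,Q_f^{D\setminus\gamma_e}(d\gamma_f)=Q_f^D(d\gamma_f)\,Q_e^{D\setminus\gamma_f}(d\gamma_e).$$
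This measure is a multiple of the two-curve multiple SLE. In $(\mathbb H;0,1-r,1,\infty)$ its mass is $c_\kappa Y_\alpha$, where $c_\kappa\in(0,\infty)$ depends only on $\kappa$.

## 3. The cascade

For a collection $\alpha=\{e_1,\dots,e_n\}$ of disjoint links whose points are on $U$, define
$$Q_\alpha^U=Q_{e_1}^U(d\gamma_1)\,Q_{e_2}^{U\setminus\gamma_1}(d\gamma_2)\cdots Q_{e_n}^{U\setminus(\gamma_1\cup\dots\cup\gamma_{n-1})}(d\gamma_n).$$
This makes sense because, by (S1), each curve misses the other marked points. Let $Z_\alpha(U)\in[0,\infty]$ be the total mass, with $Z_\emptyset=1$. These masses are the pure partition functions of [Wu, AHSY, FLPW].

*The measure $Q_\alpha^U$ does not depend on the order of the links.* It suffices to interchange two consecutive links, since later kernels depend only on the union of the earlier curves. If the two links cross, or one is already split, both orders give zero. If they are on different components, both orders give the product measure. The remaining case is (S4).

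Consequently, for every decomposition $\alpha=\alpha'\sqcup\alpha''$,
$$Q_\alpha^U=Q_{\alpha''}^U(d\xi)\,Q_{\alpha'}^{U\setminus\xi}(d\zeta).\tag{3}$$
Taking $\alpha'=\{e\}$ shows that $Q_\alpha^D$ is carried by configurations, and that each curve is an SLE$_\kappa$ given the others.

By its definition, $Q_\alpha^U$ vanishes if two links cross or a link is split, and otherwise factorizes over the components of $U$. It is conformally covariant with factor $\prod_j|\varphi'(x_j)|^h$, which does not depend on how the points are paired.

Finally,
$$Z_\alpha(G)>0\quad\text{for every pattern $\alpha$ on a cut domain $G$.}\tag{4}$$
Indeed, sample first a link joining two neighbouring points. By (S3a), with positive probability its curve stays near the arc between them, and so leaves all other marked points on one component. Now use induction.

## 4. Finiteness and continuity

Let $e=\{a<b\}$ and $f=\{c<d\}$ be non-crossing links on one component of $U$. Let $y_j$ be the images of the marked points under a uniformizing map of that component. Define the conformal invariant
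$$\rho_{ef}(U)=\frac{|y_a-y_c|\,|y_b-y_d|}{|y_a-y_d|\,|y_b-y_c|}.$$
Note that $\rho_{ef}>1$ if the links are *side by side*, meaning $b<c$ or $d<a$. For links on different components, set $\rho_{ef}=1$.

Put $p=0$ if $\kappa\le6$ and $p=1/4$ if $\kappa>6$. For a pattern $\alpha$, define
$$B_\alpha(U)=\prod_{e\in\alpha}P_e(U)^h\prod_{\{e,f\}\subset\alpha}\rho_{ef}(U)^p,$$
with $B_\alpha(U)=0$ if $U$ splits a link. The second product is over unordered pairs of distinct links. Like $Z_\alpha$, this quantity factorizes over components, and it has the same conformal covariance.

**Lemma 2.** *There is $q=q(\kappa)>1$ with the following property. Let $e_0=\{1,m\}\in\alpha$, with $x_1=0$ and $x_m=\infty$ in $\mathbb H$. Let $\alpha'=\alpha\setminus\{e_0\}$, and let $\eta$ be SLE$_\kappa$ from $0$ to $\infty$. Then*
$$\mathbb E\big[B_{\alpha'}(\mathbb H\setminus\eta)^q\big]\le B_\alpha(\mathbb H)^q .$$

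*Proof.* If $\kappa\le6$, then $h\ge0$, and the inequality holds pointwise by monotonicity of $P_e$. Assume $\kappa>6$.

Put $U_t=\mathbb H\setminus\eta[0,t]$ and $X_j=g_t(x_j)-W_t$. Each $e\in\alpha'$ has both its points on the same side of $0$. Write $e\sim f$ if $e$ and $f$ are distinct links on the same side.

Until a point of $e$ is swallowed, let $u_e$ and $v_e$ be the values of $1/X_j$ at its nearer and farther point, respectively. Set
$$r_e=v_e/u_e\in(0,1),\qquad \delta_e=u_e-v_e .$$
From then on, set $r_e=1$. Define
$$M_t=\prod_{e\in\alpha'}P_e(U_t)^h\,r_e(t)^p\ \prod_{e\sim f}\rho_{ef}(U_t)^p ,$$
with $M_t=0$ once a link is split. The factors $r_e^p$ will absorb the growth of $P_e^h$, and the factors $\rho_{ef}^p$ will absorb the resulting cross terms.

*Initial and final values.* At time $0$ we have $\rho_{e_0e}=r_e$ for $e$ on the right, and $\rho_{e_0e}=1/r_e>r_e$ for $e$ on the left. Links on opposite sides are side by side. Hence $M_0\le B_\alpha(\mathbb H)$.

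Points on opposite sides are swallowed at different times, so they end on different components. Hence $M_t=B_{\alpha'}(\mathbb H\setminus\eta)$ from the last swallowing time on.

There are at most $2N-2$ times at which marked points are swallowed. By Fatou's lemma on the successive intervals, it suffices to show that $M^q$ is a local supermartingale between these times and does not jump upwards at them.

*Between swallowing times.* Factors involving a swallowed link are constant. For the other links we use
$$dX_j=\frac{2\,dt}{X_j}-dW,\qquad d\log g_t'(x_j)=-\frac{2\,dt}{X_j^2},\qquad d\log|X_j-X_k|=-\frac{2\,dt}{X_jX_k}.$$
These give
$$d\log P_e=-2\delta_e^2\,dt,\qquad d\log\rho_{ef}=-2\delta_e\delta_f\,dt\quad(e\sim f),$$
$$d\log r_e=\Big(2-\frac\kappa2\Big)(u_e^2-v_e^2)\,dt-\delta_e\,dW.\tag{5}$$
By Itô's formula, the drift of $M^q$ divided by $qM^q$ equals
$$-2h\sum_e\delta_e^2+p\Big(2-\frac\kappa2\Big)\sum_e(u_e^2-v_e^2)-2p\sum_{e\sim f}\delta_e\delta_f+\frac{\kappa qp^2}{2}\Big(\sum_e\delta_e\Big)^2 .$$
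We have $2-\kappa/2<0$ and $u_e^2-v_e^2\ge\delta_e^2$. Also $\delta_e\delta_f$ is positive for links on the same side and negative for links on opposite sides. So the last display is at most
$$\Big[-2h+p\Big(2-\frac\kappa2\Big)+\frac{\kappa qp^2}{2}\Big]\sum_e\delta_e^2+\big[\kappa qp^2-2p\big]\sum_{e\sim f}\delta_e\delta_f .$$
For $p=1/4$ and $q=1$, the two brackets equal
$$-\frac{3(8-\kappa)^2}{32\kappa}\qquad\text{and}\qquad-\frac{8-\kappa}{16}.$$
Both are strictly negative, so they remain negative for some $q>1$. Fix such a $q$.

*At a swallowing time $T$.* We may assume that $U_T$ splits no link, since otherwise $M_T=0$. The marked points swallowed at time $T$ lie in an open interval $I$ whose closure misses $\eta[0,T]$. They are on one bounded component $G$ of $U_T$. Factors involving none of these points are continuous at $T$. Let $e$ be a link swallowed at time $T$. We check the factors involving $e$.

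- As $t\uparrow T$, the unbounded components of $U_t$, doubled by reflection across $I$, decrease. Their Carathéodory kernel with respect to a point of $I$ is the double of $G$. So the normalized uniformizing maps and their derivatives converge on $I$. Thus $P_e$ is continuous at $T$, and so is $\rho_{ef}$ if $f$ is also swallowed at $T$.

- If $f\sim e$ is still unswallowed at $T$, then it lies beyond $e$. So $\rho_{ef}>1$ before $T$, and $\rho_{ef}=1$ at $T$. If $f$ was swallowed earlier, then $\rho_{ef}$ stays equal to $1$.

- We claim that $r_e(t)\to1$ as $t\uparrow T$. Since $P_e(U_t)\ge P_e(G)>0$, we have $\int_0^T\delta_e^2\,dt<\infty$. So the martingale term in (5) converges. The drift in (5) is negative, so $r_e$ has a limit in $[0,1]$. For the nearer point $x_j$ of $e$,
$$d\log|X_j|=(2-\kappa/2)u_e^2\,dt-u_e\,dW,\qquad X_j\to0,$$
which forces $\int_0^Tu_e^2\,dt=\infty$. As $\delta_e=(1-r_e)u_e$, the limit of $r_e$ must be $1$.

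Hence $M_T\le M_{T-}$. ∎

**Proposition 3.** *For every pattern $\alpha$ we have $Z_\alpha\le B_\alpha<\infty$, and $Z_\alpha(\mathbb D)$ is continuous in the marked points.*

*Proof.* We use induction on the number of links, the case of no links being trivial. By factorization and covariance, we may work in the setting of Lemma 2. The Möbius map achieving $x_1=0$ and $x_m=\infty$ can locally be chosen to depend continuously on the marked points. By (3),
$$Z_\alpha(\mathbb H)=\mathbb E\big[Z_{\alpha'}(\mathbb H\setminus\eta)\big].$$
By induction and Lemma 2, the integrand has $L^q$ norm at most $B_\alpha(\mathbb H)$. This proves the bound. It also shows that the integrands are uniformly integrable as $x$ varies locally.

Fix $x$. Almost surely $\eta$ misses an interval around each remaining marked point, and the uniformizing maps of the components of $\mathbb H\setminus\eta$ extend analytically across these intervals. By induction, the integrand is almost surely continuous at $x$. Uniform integrability gives continuity of its expectation. ∎

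## 5. Existence and the Markov property

Let $Q^U=\sum_\alpha Q^U_\alpha$, summed over all pairings of the marked points under consideration. For every $N\geq 0$, **define**
$$\mathbf P_\beta^D=\frac{\sum_\alpha\theta^{\ell(\alpha,\beta)}\,Q_\alpha^D}{\sum_\alpha\theta^{\ell(\alpha,\beta)}\,Z_\alpha(D)},\tag{6}$$
and add independent CLEs in the complementary components.

By (4) and Proposition 3, this is a probability measure. The covariance factors cancel, so it is conformally invariant. Its pattern probabilities are given by (2), and they are positive and continuous. Given $\alpha$, the curves have law $Q_\alpha^D/Z_\alpha(D)$, which is a conformally invariant multiple SLE.

**Lemma 4.** *Let $J$ be a set of indices. Consider the event that $J$ is a union of links and that its points are on one component $G$ of the complement of the other curves $\xi$. On this event, the conditional law under (6) of the curves of $J$ given $\xi$ is $\mathbf P^G_{\beta'}$, where $\beta'$ is the induced pattern.*

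*Proof.* By (3) and (1), the conditional law is proportional to $\sum_{\alpha'}\theta^{\ell_0+\ell(\alpha',\beta')}Q_{\alpha'}^G$. The number $\ell_0$ is determined by $\xi$. ∎

For two links, $\ell(\alpha,\beta)$ equals $2$ if $\alpha=\beta$ and $1$ otherwise. So by (S4), the measure (6) for $N=2$ is the bichordal law. Lemma 4 with $|J|=4$ now says that (6) is invariant under $R_J$. This proves existence.

**Proof of part 3.** We work on the event that $\eta$ has not ended at time $\tau$. Then $D_\tau$ is the component carrying the terminal point of $\eta$. Since $\eta$ splits no other link, $D_\tau$ is the only component of $D\setminus\eta[0,\tau]$ carrying an odd number of the points $x_j$, $j\neq i$. In particular, it is determined by $\eta|_{[0,\tau]}$. It therefore suffices to work, for each fixed $k\ne i$, on the event $C_k$ that $x_k$ is on $D_\tau$.

Map to $\mathbb H$ with $x_i=0$ and $x_k=\infty$. On $C_k$, the domain $D_\tau$ is the unbounded component of $\mathbb H\setminus\eta[0,\tau]$. Let $O$ be the union of the other components. Give the tip the index $i$, and use $g_\tau$ as local coordinate there. Then
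$$P_{\{i,k\}}(D_\tau)=1,\qquad P_{\{i,j\}}(D_\tau)=\frac{g_\tau'(x_j)}{(g_\tau(x_j)-W_\tau)^2}$$
for the other points $x_j$ on $D_\tau$. By (S2) and the domain Markov property, for every $j\ne i$,
$$\mathbf 1_{C_k}\,Q^{\mathbb H}_{\{i,j\}}(d\eta)=\mu_{0,\infty}(d\eta|_{[0,\tau]})\;Q^{D_\tau}_{\{i,j\}}(d\eta|_{[\tau,\infty)}).$$
On the right, $D_\tau$ means the unbounded component, and the last factor is zero unless $\tau<\infty$ and $x_j$ is on $D_\tau$. The first factor on the right does not depend on $j$.

By (3) and reversibility, we may sample $\eta$ first in each cascade. The other curves are then sampled in $\mathbb H\setminus\eta=O\sqcup(D_\tau\setminus\eta[\tau,\infty))$. Factorizing and summing over all pairings gives
$$\mathbf 1_{C_k}\,Q^{\mathbb H}=\mu_{0,\infty}(d\eta|_{[0,\tau]})\;Q^{O}(d\xi)\;Q^{D_\tau}(d\zeta).\tag{7}$$
Let $\alpha'$ be the pattern of $\zeta$. By (1), the weight $\theta^{\ell(\alpha,\beta)}$ equals $\theta^{\ell(\alpha',\beta_\tau)}$ times a function of $\xi$. So, given $\eta|_{[0,\tau]}$ and $\xi$, the curves $\zeta$ have law $\mathbf P^{D_\tau}_{\beta_\tau}$.

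Given all curves, the loops in $O$ and in $D_\tau$ are independent, and the law of those in $O$ depends only on $\eta|_{[0,\tau]}$ and $\xi$. This proves part 3. Keeping a single pairing in (7) proves the Markov property of $Q^D_\alpha/Z_\alpha(D)$. ∎

## 6. Uniqueness

Only the law of the curves is at issue. We prove uniqueness in every cut domain $G$, by induction on $N$. Curves are regarded as curves in the plane. Boundary arcs of $G$ and their neighbourhoods are read through a fixed Riemann map, and indices are taken modulo $2N$.

For $N=2$ the event $E_J$ always holds, so an invariant law is the bichordal law. Let $N\ge3$, and let $\nu$ be invariant under all $R_J$.

Call a link $e$ *free* if $E_{e\cup f}$ holds for some other link $f$. This event is determined by the curves other than $\gamma_e$. On it, invariance implies that $\gamma_e$, given those curves, is an SLE$_\kappa$ in $D_e$.

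Call a link $e=\{a,b\}$ *isolated* if $\gamma_e\cap G$ meets no other curve and accumulates on $\partial G$ only in the open arcs $(x_{a-1},x_{a+1})$ and $(x_{b-1},x_{b+1})$. By (S3a), applied to a thin tube, an SLE$_\kappa$ in $D_e$ is isolated with positive probability.

**Step 1. With positive probability, all links are isolated.**

Let $m$ be the largest number such that $m$ links are isolated with positive probability. On the event that $m$ links are isolated, almost surely every free link is isolated. Otherwise, for some fixed $e$, with positive probability $e$ is free and $m$ other links would be isolated if $\gamma_e$ were erased. Resampling $\gamma_e$ would then give $m+1$ isolated links with positive probability.

It remains to check a deterministic fact: *if every free link is isolated, then every link is free.*

Suppose $e$ is not free. Then $D_e$ is disjoint from every other $D_f$, since otherwise the connected set $D_e\cup D_f$ would witness $E_{e\cup f}$. Hence $G\cap\partial D_e$ separates $G$, and so it is infinite.

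Each $z\in G\cap\partial D_e$ lies on some $\gamma_f\subset\overline{D_f}$ with $f\ne e$. It also lies on some $\gamma_g$ with $g\neq e,f$. Otherwise a small disc about $z$ would join $D_e$ to $D_f$ while avoiding the remaining curves, and $e$ would be free. The links $f$ and $g$ are then not isolated, hence not free. So $D_e,D_f,D_g$ are pairwise disjoint, and $z$ lies on all three boundaries.

By the pigeonhole principle, three such points $z$ share the same $f$ and $g$. They are accessible from each of the three domains. This embeds $K_{3,3}$ in the plane, a contradiction.

**Step 2. Conditioning on one curve.**

Let $A_j$ be the event that $\{j,j+1\}$ is a link, with curve $\gamma^j$, and that $\gamma^j\cap G$ does not accumulate on the closed arc $[x_{j+2},x_{j-1}]$. Every pattern has a link of the form $\{j,j+1\}$. So by Step 1, $\nu(A_j)>0$ for some $j$.

On $A_j$, one component $G_j$ of $G\setminus\gamma^j$ contains a neighbourhood of that arc. The kernels $R_J$ with $J\cap\{j,j+1\}=\emptyset$ leave $\gamma^j$ unchanged. They act on the other curves as the resampling kernels of $G_j$, with the induced exterior pattern $\beta_j$. By induction,
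$$\text{on }A_j,\text{ the other curves have conditional law }\mathbf P^{G_j}_{\beta_j}\text{ given }\gamma^j.\tag{8}$$

**Step 3. A common component of all invariant laws.**

Let $\lambda_{k,\varepsilon}$ be $\mu^G_{\{k,k+1\}}$ restricted to curves that stay within distance $\varepsilon$ of the arc $[x_k,x_{k+1}]$. It is nonzero by (S3a). We claim that if $\nu(A_j)>0$ and $\{k,k+1\}\cap\{j,j+1\}=\emptyset$, then
$$\lambda_{k,\varepsilon}\ll\nu(A_k,\ \gamma^k\in\cdot\,)\qquad\text{for all small }\varepsilon.\tag{9}$$

Indeed, by (3) and (6), the sub-probability law of $\gamma^k$ under $\mathbf P^{G_j}_{\beta_j}$ has a density with respect to $\mu^{G_j}_{\{k,k+1\}}$. By (4), this density is positive on curves that leave the remaining marked points on one component. All curves close enough to $[x_k,x_{k+1}]$ do so, and they also satisfy the condition defining $A_k$. By (S3b), $\lambda_{k,\varepsilon}$ is therefore absolutely continuous with respect to this law whenever $\varepsilon$ is below some $\varepsilon(\gamma^j)>0$. For small deterministic $\varepsilon$, the event $A_j\cap\{\varepsilon(\gamma^j)>\varepsilon\}$ has positive probability. So (8) gives (9).

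In particular, (9) gives $\nu(A_k)>0$. Since $2N\ge6$, every pair $\{j,j+1\}$ is disjoint from $\{1,2\}$ or from $\{4,5\}$. Hence at most two applications give (9) with $k=1$. Together with (8), this yields
$$\lambda_{1,\varepsilon}(d\gamma^1)\,\mathbf P^{G_1}_{\beta_1}\ \ll\ \nu\qquad\text{for all small }\varepsilon .$$
The measure on the left is nonzero and does not depend on $\nu$. So no two invariant probability measures are mutually singular.

Now let $\sigma$ be the difference of two invariant probability measures. Then $\sigma^\pm R_J\ge(\sigma R_J)^\pm=\sigma^\pm$, and the total masses agree, so $\sigma^+$ and $\sigma^-$ are invariant. They are mutually singular and have equal mass, so both vanish. This proves uniqueness in part 1.

**Fixed pattern.** The same induction proves uniqueness of multiple SLE with pattern $\alpha$, starting from $N=1$ and using single-curve resampling. Every link can now be resampled, so Step 1 needs only its first paragraph. For $N\ge2$, the pattern $\alpha$ contains two distinct links $\{j,j+1\}$ and $\{k,k+1\}$. Steps 2 and 3 apply to this $j$ and $k$, with the normalized cascade in place of $\mathbf P$ and with $k$ in place of $1$.

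This completes the proof of Theorem 1. ∎
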